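\documentclass[10pt,reqno,oneside]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{proposition}[theo]{Proposition}
\newtheorem{corollary}[theo]{Corollary}
\newtheorem{remark}[theo]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\Alt}{\mathfrak A}
\DeclareMathOperator{\Wr}{Wr}

\begin{document}

\title[Laguerre Wronskians and Umemura polynomials]{Irreducibility of Laguerre Wronskians and Umemura Polynomials and their Galois Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rational solutions of the third and fifth Painlev\'e equations are built from special polynomials in a variable $x$ and a parameter $\alpha$. We prove that all these polynomials are irreducible in $\C[x,\alpha]$. We also show that the Wronskian of Laguerre polynomials attached to an arbitrary partition is irreducible, and we determine its Galois group over $\C(\alpha)$: it is alternating if every diagonal of odd content has even length, and symmetric otherwise. For the Umemura polynomials of the third equation the group is always alternating. As an application, outside a few low degrees, each of these last two kinds of polynomial stays irreducible over a number field for all but finitely many values of $\alpha$ in that field.
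\end{abstract}
\maketitle

\section{Introduction and statement of results}

The fifth Painlev\'e equation
\begin{equation}\label{PV}
w''=\Big(\frac1{2w}+\frac1{w-1}\Big)(w')^2-\frac{w'}{x}+\frac{(w-1)^2(\theta_1w^2+\theta_2)}{x^2w}+\frac{\theta_3w}{x}-\frac{w(w+1)}{2(w-1)}
\end{equation}
has rational solutions along certain lines in the space of its parameters. These solutions are expressed through Wronskians of Laguerre polynomials $L_n^{(a)}$. Given partitions $\lambda,\mu$ with $r_1,r_2$ parts, put
\[
n_i=\lambda_i+r_1-i,\qquad m_i=\mu_i+r_2-i,\qquad N=r_1+r_2,\qquad a=\alpha-N,
\]
and define
\begin{equation}\label{Omega}
\Omega_{\lambda,\mu}(x,\alpha)=\mathrm{const}\cdot e^{-r_2x}\Wr\Big[L^{(a)}_{n_1}(x),\dots,L^{(a)}_{n_{r_1}}(x),\,e^xL^{(a)}_{m_1}(-x),\dots,e^xL^{(a)}_{m_{r_2}}(-x)\Big].
\end{equation}
With a suitable rational constant, this is a polynomial in $\Q[x,\alpha]$ that is monic of degree $|\lambda|+|\mu|$ in $x$. We write $\Omega_\lambda=\Omega_{\lambda,\emptyset}$. The same Wronskians give the exceptional Laguerre polynomials and the denominators of their weights \cite{Du,BK}.

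Two families occur for \eqref{PV}. Rectangular $\lambda$ and $\mu=\emptyset$ give the \emph{generalised Laguerre polynomials}, which are Hankel determinants \cite{CD}. With $\delta_n=(n,n-1,\dots,1)$, the $\Omega_{\delta_m,\delta_n}$ are, up to affine changes of $x$ and $\alpha$, the \emph{generalised Umemura polynomials} \cite{NY,MOK,CDM}.

The polynomials of the other Painlev\'e equations are most easily written through Schur functions $s_\lambda=s_\lambda(p_1,p_2,\dots)$, regarded as polynomials in the power sums \cite{Mac}. Let $H_\lambda$ be the product of the hook lengths of $\lambda$. The rational solutions of the third equation are built from the \emph{Umemura polynomials} \cite{KM,CLL}
\begin{equation}\label{Sn}
S_n(x,\alpha)=H_{\delta_n}\,s_{\delta_n}(x+\alpha,\alpha,\alpha,\alpha,\dots).
\end{equation}
Umemura's polynomials for algebraic solutions of the sixth equation are, after a change of variables \cite{Mas}, the case $\lambda=\delta_n$ of
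\begin{equation}\label{V}
V_\lambda(x;\beta,\gamma)=s_\lambda(\beta+\gamma x,\ \beta+\gamma x^2,\ \beta+\gamma x^3,\dots).
\end{equation}

The question whether the special polynomials of the Painlev\'e equations are irreducible goes back to Kametaka's conjecture \cite{Ka} on the Yablonskii--Vorob'ev polynomials, which contain no parameter. For classical orthogonal polynomials much is known, from Schur's work on Laguerre and Hermite polynomials \cite{Sch} to Deng's recent preprint on Legendre polynomials \cite{De}. Closest to the present paper is the theorem of Hajir and Wong \cite{HW}: for fixed $n\ge5$, the polynomial $L_n^{(a)}$ is irreducible with Galois group containing $\Alt_n$ for all but finitely many $a$ in a given number field. For Wronskians, Grosu and Grosu \cite{GG} proved irreducibility in the Hermite case for some partitions with few parts. To our knowledge, irreducibility and Galois groups of the families \eqref{Omega}--\eqref{V} had not been determined beyond the classical case of a single row or column.

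\subsection{Laguerre Wronskians}
The box $(i,i')$ of a Young diagram has \emph{content} $i'-i$. Let $\kappa_j=\kappa_j(\lambda)$ be the number of boxes of $\lambda$ of content $j$, and let $c(\lambda)$ be the sum of all contents. Our first theorem answers both questions for every partition.

\begin{theo}\label{main}
Let $\lambda$ be a partition of $d\ge1$. Then $\Omega_\lambda$ is irreducible in $\C[x,\alpha]$. Its Galois group over $\C(\alpha)$ is the alternating group $\Alt_d$ if $\kappa_j$ is even for every odd $j$, and the symmetric group $\Sym_d$ otherwise.
\end{theo}

For two partitions we have the following criterion.

\begin{theo}\label{pairs}
Put $d=|\lambda|+|\mu|\ge1$, $\epsilon=|\lambda|-|\mu|$ and $C=c(\lambda)+c(\mu)$. Then $\Omega_{\lambda,\mu}$ is irreducible in $\C[x,\alpha]$, except possibly when
\begin{equation}\label{except}
C=0\qquad\text{and}\qquad 0<\epsilon^2<d .
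\end{equation}
If it is reducible, it has exactly two irreducible factors, of degrees $\epsilon^2$ and $d-\epsilon^2$.
\end{theo}

\subsection{Special polynomials of the Painlev\'e equations}
The polynomials \eqref{Sn} need a separate argument.

\begin{theo}\label{PIII}
Let $n\ge1$ and $d=\frac12n(n+1)$. Then $S_n$ is irreducible in $\C[x,\alpha]$, and its Galois group over $\C(\alpha)$ is $\Alt_d$.
\end{theo}

Together, the three theorems settle irreducibility for all the Painlev\'e families described above.

\begin{corollary}\label{painleve}
The nonconstant generalised Laguerre polynomials, generalised Umemura polynomials and polynomials $S_n$ are all irreducible in $\C[x,\alpha]$. For a rectangle $\lambda$, the group of $\Omega_\lambda$ is symmetric, unless $\lambda$ is a square of odd side, when it is alternating. The groups of $\Omega_{\delta_n}$ over $\C(\alpha)$ and of $V_{\delta_n}$ over $\C(\beta,\gamma)$ are symmetric.
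\end{corollary}

They also give information on numerical values of the parameter.

\begin{corollary}\label{special}
Let $K$ be a number field. Let $F=\Omega_\lambda$ with $|\lambda|\ge11$, or $F=S_n$ with $n\ge4$. Then $F(x,\alpha_0)$ is irreducible over $K$ for all but finitely many $\alpha_0\in K$.
\end{corollary}

\begin{remark}
We know of no reducible $\Omega_{\lambda,\mu}$, but we have not excluded one under \eqref{except}. We do not determine the Galois group when $\lambda$ and $\mu$ are both nonempty. Our arguments need a continuous parameter, so they do not prove Kametaka's conjecture itself. The classification of finite simple groups enters only through \cite{LS}, and is not used for irreducibility in $\C[x,\alpha]$.
\end{remark}

\subsection{Outline of paper}
Section \ref{reminder} describes how roots of \eqref{Omega} approach $x=0$. In Section \ref{irred} we sum negative powers of the roots of a hypothetical factor. The sum is a rational function of $\alpha$ whose decay at infinity forces it to have poles, and very few roots can produce one. This is a variant of the trace test of numerical algebraic geometry \cite{SVW}. Section \ref{group} applies the same idea to pairs of roots and completes the proof of Theorem \ref{main}. Section \ref{umemura} proves Theorem \ref{PIII} by a positivity argument in the spirit of the Hodge index theorem. The corollaries are derived in Section \ref{cors}, and two auxiliary proofs are given in the appendices.

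\section{Short reminder about Puiseux roots and the expansion at the origin}\label{reminder}

\subsection{Valuations and local monodromy}
Let $F\in\C[x,\alpha]$ be monic of degree $d$ in $x$, with $F(0,\alpha)\ne0$. Let $x_1,\dots,x_d$ be its roots in a splitting field over $\C(\alpha)$, and let $G$ be the Galois group. For each $j\in\C$ fix an embedding of the splitting field into the Puiseux series in $\alpha+j$. This gives a valuation $v_j$ with $v_j(\alpha+j)=1$ and a local monodromy $\sigma_j\in G$. Note the sign: the index $j$ refers to the point $\alpha=-j$.

We have $v_j(x_i)\ge0$, and we say that $x_i$ \emph{vanishes at $j$} if $v_j(x_i)>0$. The length of the cycle of $\sigma_j$ through a root is the least common denominator of the exponents in its series. Since $\C$ is simply connected, the conjugates of the $\sigma_j$ generate $G$. Write
\[
\frac{F(x,\alpha)}{F(0,\alpha)}=\prod_{i}\Big(1-\frac x{x_i}\Big)=\sum_{k}e_k(\alpha)(-x)^k,\qquad \pi_k(F)=\sum_i x_i^{-k}\in\C(\alpha).
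\]
By Newton's theorem the numbers $v_j(x_i)$ are the slopes, with multiplicity, of the upper concave hull of the points $(k,-v_j(e_k))$.

\subsection{The two expansions}
In the rest of this section $F=\Omega=\Omega_{\lambda,\mu}$, and $d,\epsilon,C$ are as in Theorem \ref{pairs}.

\begin{proposition}\label{top}
The polynomial $\Omega$ has total degree $d$ and leading form $(x-\alpha)^{|\lambda|}(x+\alpha)^{|\mu|}$.
\end{proposition}

\begin{proof}
The leading form of $L_n^{(a)}(\pm x)$ is $(\alpha\mp x)^n/n!$. A Wronskian is obtained by applying $\prod_{i<l}(\partial_l-\partial_i)$ to the product of the functions in separate variables and then identifying the variables. Removing the exponentials in \eqref{Omega} replaces each factor with $i\le r_1<l$ by $1+\partial_l-\partial_i$. Since derivatives lower the degree, the leading form is a nonzero multiple of $\Wr[(x-\alpha)^{n_i}]\cdot\Wr[(x+\alpha)^{m_i}]$, which is as claimed.
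\end{proof}

Thus every root satisfies $x_i\sim\pm\alpha$ as $\alpha\to\infty$, with the plus sign if $\mu=\emptyset$.

For the expansion at $x=0$ we put $(\alpha)_\nu=\prod_j(\alpha+j)^{\kappa_j(\nu)}$ and $u^{\underline k}=u(u-1)\cdots(u-k+1)$. For a partition $\nu$ with at most $N$ parts,
\[
D_\nu(u_1,\dots,u_N)=\det\big[u_i^{\underline{\nu_l+N-l}}\big]_{i,l=1}^N\Big/\det\big[u_i^{\underline{N-l}}\big]_{i,l=1}^N
\]
is a polynomial, the factorial Schur function. We set $D_\nu=0$ if $\nu$ has more parts. For one partition, coefficient formulae of the following kind appear in \cite{CD}.

\begin{proposition}\label{expansion}
Let $u=(n_1,\dots,n_{r_1},-a-1-m_1,\dots,-a-1-m_{r_2})$. Then
\begin{equation}\label{series}
e^{r_2x}\,\frac{\Omega(x,\alpha)}{\Omega(0,\alpha)}=\sum_\nu\frac{D_\nu(u)}{H_\nu\,(\alpha)_\nu}(-x)^{|\nu|},
\end{equation}
and
\begin{equation}\label{pi12}
\pi_1(\Omega)=\frac\epsilon\alpha,\qquad \pi_2(\Omega)=\frac{d\alpha^2+2C\alpha-\epsilon^2}{\alpha^2(\alpha^2-1)} .
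\end{equation}
\end{proposition}

\begin{proof}
By Kummer's transformation, the $i$-th function in \eqref{Omega} is proportional to
\[
{}_1F_1(-u_i;a+1;x)=\sum_{k\ge0}\frac{u_i^{\underline k}}{(a+1)(a+2)\cdots(a+k)}\,\frac{(-x)^k}{k!}.
\]
Expand the Wronskian by the Cauchy--Binet formula over the exponents $k_l=\nu_l+N-l$. We have $\Wr[x^{k_l}/k_l!]=\pm x^{|\nu|}/H_\nu$, with a sign depending only on $N$. The product $\prod_l(a+1)\cdots(a+k_l)$, divided by its value for $\nu=\emptyset$, is $(\alpha)_\nu$. This proves \eqref{series}. The formulae \eqref{pi12} are read off in Appendix \ref{apppi}.
\end{proof}

If $\mu=\emptyset$, then $D_\nu(u)=d^{\underline{|\nu|}}f^{\lambda/\nu}/f^\lambda$, where $f$ counts standard tableaux \cite[Theorem 8.1]{OO}. This number is positive for $\nu\subseteq\lambda$ and zero otherwise. Hence \eqref{series} gives
\begin{equation}\label{conj}
\Omega_\lambda(0,\alpha)=(-1)^d(\alpha)_\lambda,\qquad \Omega_{\lambda'}(x,\alpha)=(-1)^d\,\Omega_\lambda(-x,-\alpha),
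\end{equation}
where $\lambda'$ is the conjugate partition.

\subsection{Vanishing roots}
For rectangles, the coalescence of roots at the origin is described in \cite{CD}. We need the general case.

\begin{proposition}\label{local}
No root of $\Omega$ vanishes at $j\notin\Z$. For $j\in\Z$ the following hold.
\begin{enumerate}
\item[(i)] All roots satisfy $v_j(x_i)\le1/(|j|+1)$. If this bound is attained, it is attained by exactly $|j|+1$ roots, counted with multiplicity. They form one cycle of $\sigma_j$, which we call the \emph{leading cycle at $j$}, and all other roots then satisfy $v_j(x_i)\le1/(|j|+3)$.
\item[(ii)] If $\mu=\emptyset$, the roots vanishing at $j$ form $\kappa_j$ cycles, of lengths $|j|+1,\,|j|+3,\dots,|j|+2\kappa_j-1$. On the cycle of length $h$ the valuation is $1/h$.
\end{enumerate}
\end{proposition}

\begin{proof}
Each $D_\nu(u)$ is a polynomial in $\alpha$, so the $e_k$ have poles only at integers. A diagram has at least $l\ge1$ boxes of content $j$ if and only if it contains a certain rectangle $R_{j,l}$, of area $l(l+|j|)$. By \eqref{series},
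\begin{equation}\label{polebound}
-v_j(e_k)\ge l\ge1\quad\Longrightarrow\quad k\ge l(l+|j|).
\end{equation}
So the first slope of the hull is at most $1/(|j|+1)$, with equality only if the first edge ends at $(|j|+1,1)$. In that case the next slope is at most
\[
\max_{l\ge2}\frac{l-1}{l(l+|j|)-|j|-1}=\frac1{|j|+3}.
\]
If exactly $h$ roots have valuation $1/h$, they form a single cycle. This proves (i).

Let $\mu=\emptyset$. No pole has order above $\kappa_j$. For $1\le l\le\kappa_j$ and $k=l(l+|j|)$, exactly one term of $e_k$ has a pole of order $l$, namely $\nu=R_{j,l}$. So the rising part of the hull has the vertices $(l(l+|j|),l)$ for $0\le l\le\kappa_j$, which gives (ii).
\end{proof}

\section{Proof of irreducibility in Theorems \ref{main} and \ref{pairs}}\label{irred}

Let $A$ be a monic factor of $\Omega$ in $\C[x,\alpha]$, of degree $d_A\ge1$. If $\pi_k(A)$ has a pole at $\alpha=-j$, then $A$ has a root with $v_j\ge1/k$.

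\subsection{One partition}
Here $\pi_1(A)\sim d_A/\alpha$ at infinity, so $\pi_1(A)$ has a finite pole. By Proposition \ref{local}, $A$ vanishes at the root that forms the leading cycle at $0$. This is a simple root of $\Omega_\lambda$, so $\Omega_\lambda$ is not a product of two nonconstant factors.

\subsection{Two partitions}
Suppose that $\Omega=AB$ with $A,B$ monic and nonconstant. We have
\begin{equation}\label{decay}
\pi_2(A)=d_A\alpha^{-2}+O(\alpha^{-3}),\qquad\alpha\to\infty .
\end{equation}
By Proposition \ref{local}, $\pi_2(A)$ is regular outside $\{0,1,-1\}$. A pole at $\pm1$ is simple and requires $A$ to vanish on the leading cycle there. The same holds for $B$, and $\pi_2(A)+\pi_2(B)=\pi_2(\Omega)$. Hence:
\begin{quote}
$(*)$\quad At each of $\alpha=\pm1$, at most one of $\pi_2(A),\pi_2(B)$ has a pole, and its residue is that of $\pi_2(\Omega)$.
\end{quote}

\emph{The case $\epsilon\ne0$.} By \eqref{pi12} there is a root $x_1$ with $v_0(x_1)=1$, and all others have $v_0\le\frac13$. Name the factors so that $B(x_1)=0$. Then $\pi_2(A)$ is regular at $0$, and \eqref{decay} forces $\pi_2(A)=d_A/(\alpha^2-1)$. Comparing residues by $(*)$ and \eqref{pi12}, we obtain
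\[
d_A=d+2C-\epsilon^2=d-2C-\epsilon^2 .
\]
This gives \eqref{except}. It also shows that every nonconstant factor not vanishing at $x_1$ has degree $d-\epsilon^2$. So there are exactly two irreducible factors, of the stated degrees.

\emph{The case $\epsilon=0$.} Now $e_1=0$, so $v_0(x_i)\le\frac12$ by \eqref{polebound}. Thus all poles of $\pi_2(A)$ are simple, and by \eqref{decay} its residues sum to zero. By $(*)$ the residues at $\pm1$ are rational, so the residue at $0$ is rational too.

We show in Appendix \ref{apppi} that
\begin{equation}\label{edge}
\lim_{\alpha\to0}\frac{\Omega(\sqrt\alpha\,y,\alpha)}{\Omega(0,\alpha)}=1+Cy^2-\frac{C^2}{12}y^4=\prod_{\pm}\Big(1-\frac{\rho_\pm}2y^2\Big),\qquad\rho_\pm=C\Big(-1\pm\frac2{\sqrt3}\Big).
\end{equation}
If $C=0$, no root has $v_0=\frac12$. If $C\ne0$, the roots with $v_0=\frac12$ form two cycles of length $2$, which contribute the irrational residues $\rho_\pm$ to $\pi_2$. Both cycles must therefore belong to the same factor.

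In either case we may assume that $\pi_2(A)$ is regular at $0$. As before, it then has poles at both $1$ and $-1$. By $(*)$, $\pi_2(B)$ is a constant multiple of $1/\alpha$, which contradicts \eqref{decay} for $B$. This proves Theorem \ref{pairs}.\qed

\section{Characterization of the Galois group of $\Omega_\lambda$}\label{group}

Let $G$ be the group of $\Omega_\lambda$, with $d\ge2$. We know that it is transitive. Roots may also collide away from the origin, at values of $\alpha$ that we do not control. All we need about such collisions is the following fact, proved in Appendix \ref{appodd}.

\begin{lemma}\label{odd}
For every $j\in\C$, each cycle of $\sigma_j$ whose roots do not vanish at $j$ has odd length.
\end{lemma}

\subsection{Pairs of roots}
Let $O$ be a nonempty $G$-stable set of unordered pairs of distinct roots. Then
\[
T_O=\sum_{\{x_i,x_l\}\in O}\frac1{x_ix_l}\in\C(\alpha),\qquad T_O=|O|\alpha^{-2}+O(\alpha^{-3})\quad\text{as }\alpha\to\infty .
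\]
By Proposition \ref{local}, $v_0(x_ix_l)\le\frac43$, so $T_O$ has at most a simple pole at $0$. For $j\ne0$ we have $v_j(x_ix_l)<1$, unless $j=\pm1$ and the pair is the leading cycle $P_j$ at $j$. Since $T_O$ is not a multiple of $1/\alpha$, \emph{the set $O$ contains $P_1$ or $P_{-1}$.}

Suppose that $O$ contains $P_{-1}$ but not $P_1$. Then $T_O=|O|/(\alpha(\alpha-1))$. Its residue at $\alpha=1$ comes from $P_{-1}$ alone, so it equals the residue of $e_2=\frac12(\pi_1^2-\pi_2)$. By \eqref{pi12},
\begin{equation}\label{size}
|O|=\frac d2\,\phi(\lambda),\qquad\text{where}\quad\phi(\lambda)=\frac{|\lambda|-1}2-\frac{c(\lambda)}{|\lambda|}.
\end{equation}

\begin{lemma}\label{mono}
If $\nu$ is not a hook and $\nu\subsetneq\lambda$, then $\phi(\nu)<\phi(\lambda)$.
\end{lemma}

\begin{proof}
Let $k=|\nu|$ and $m=k-\nu_1$. The $m$ boxes below the first row have the least content sum exactly when they form a column. So
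\[
c(\nu)>\binom{\nu_1}2-\binom{m+1}2=\frac{k(\nu_1-m-1)}2,
\]
that is, $\phi(\nu)<k-\nu_1$. Adding a box of content $j$ changes $\phi$ by $(k-j-\phi(\nu))/(k+1)$. This is positive because $j\le\nu_1$. Now add the boxes of $\lambda/\nu$ one at a time.
\end{proof}

\subsection{Primitivity}

\begin{proposition}\label{primitive}
The group $G$ is primitive.
\end{proposition}

\begin{proof}
Suppose that $G$ preserves a system of blocks of size $b$, with $1<b<d$. The pairs inside blocks and the pairs across blocks form two nonempty $G$-stable sets. So $P_1$ and $P_{-1}$ both exist, and exactly one of them lies inside a block. Replacing $\lambda$ by $\lambda'$ if necessary, by \eqref{conj}, we may assume that this one is $P_{-1}$. There are $d(b-1)/2$ pairs inside blocks, so \eqref{size} gives
\[
\phi(\lambda)=b-1 .
\]

The element $\sigma_1$ interchanges the two roots of $P_1$, hence the two blocks containing them. All $2b$ roots of these blocks lie in cycles of even length, and so they vanish at $1$ by Lemma \ref{odd}. With $\kappa=\kappa_1$, Proposition \ref{local} yields $2b\le\kappa(\kappa+1)$. In particular $\kappa\ge2$.

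The diagram $\lambda$ contains the rectangle $R$ with $\kappa$ rows and $\kappa+1$ columns, whose mean content is $\frac12$. Therefore
\[
\phi(R)=\tfrac12\kappa(\kappa+1)-1\ge b-1=\phi(\lambda).
\]
By Lemma \ref{mono}, $\lambda=R$ and $b=d/2$.

It remains to exclude this case. The two blocks define a quadratic extension of $\C(\alpha)$. It ramifies at $\alpha=-j$ exactly when $\sigma_j$ interchanges them. Then all $d$ roots vanish at $j$, so $R_{j,\kappa_j}=R$ and $j=1$. The extension is therefore $\C(\zeta)$ with $\zeta^2=\alpha+1$, and
\[
\Omega_\lambda(x,\zeta^2-1)=A(x,\zeta)A(x,-\zeta)
\]
with $A\in\C[x,\zeta]$ monic and irreducible.

Complex conjugation of coefficients permutes the two factors. The unique root with $v_0=1$ is a power series in $\alpha$ with real coefficients, hence a real power series in $\zeta-1$. It is a root of exactly one factor, so that factor is real, and so is the other.

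Put $\zeta_0=\sqrt{1-\kappa}$, a nonzero imaginary number. Then $A(0,\zeta_0)$ and $A(0,-\zeta_0)$ are complex conjugates, so $\Omega_\lambda(0,\zeta^2-1)$ cannot have a simple zero at $\zeta_0$. But it does have one by \eqref{conj}, since $R$ has exactly one box of content $\kappa$. This is a contradiction.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}
A primitive group of degree $d$ contains $\Alt_d$ in each of the following cases.
\begin{enumerate}
\item[(a)] It contains a transposition, a $3$-cycle, or a cycle of length $m$ with $1<m<d/2$ (Jordan and Marggraf; see \cite[Theorems 13.3 and 13.5]{W}).
\item[(b)] It contains a nontrivial element moving fewer than $2(\sqrt d-1)$ points (Liebeck and Saxl \cite[Corollary 3]{LS}).
\end{enumerate}

Let $j$ be odd with $\kappa_j\ge1$. By Proposition \ref{local} and Lemma \ref{odd}, the cycles of $\sigma_j$ of even length have the lengths $|j|+1,\dots,|j|+2\kappa_j-1$. These are consecutive even numbers, so exactly one of them, say $h_j$, is divisible by the highest power of $2$. The involution in $\langle\sigma_j\rangle$ moves exactly $h_j$ roots.

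If $\kappa_1=1$ or $\kappa_{-1}=1$, we obtain a transposition. Otherwise $\kappa=\min(\kappa_1,\kappa_{-1})\ge2$. Then $\lambda$ contains the square of side $\kappa+1$ with its last box removed, so $d\ge(\kappa+1)^2-1$ and
\[
2(\sqrt d-1)>2\kappa-2 .
\]
One of $h_{\pm1}$ is the largest power of $2$ not exceeding $2\kappa$. Hence (b) applies if $d>(\kappa+1)^2$, or if $\kappa$ is not a power of $2$.

In the remaining cases $\kappa$ is a power of $2$, and $\lambda$ has at most one further box. If $\kappa\ge4$, then $\lambda$ has two boxes of content $\kappa-1$. So $h_{\kappa-1}=\kappa$, and (b) applies again. If $\kappa=2$, three partitions are left up to conjugation.
\begin{itemize}
\item For $(4,3,2)$, an odd power of $\sigma_3$ is a $4$-cycle, and $4<9/2$.
\item For $(3,3,3)$, the cycles of $\sigma_0$ have lengths $1,3,5$, so $\sigma_0^5$ is a $3$-cycle.
\item For $(3,3,2)$, the roots vanishing at $0$ form cycles of lengths $1$ and $3$. The polynomial $\Omega_\lambda(x,0)$ is even by \eqref{conj}, so its four nonzero roots have multiplicity at most $2$. By Lemma \ref{odd}, $\sigma_0$ is a $3$-cycle.
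\end{itemize}
In each of these cases (a) applies. Thus $G\supseteq\Alt_d$ for every $\lambda$.

Finally, $\sigma_j$ has $\kappa_j$ cycles of even length if $j$ is an odd integer, and none otherwise. The conjugates of the $\sigma_j$ generate $G$. So $G=\Alt_d$ exactly when $\kappa_j$ is even for all odd $j$.\qed

\section{Proof of Theorem \ref{PIII}}\label{umemura}

In this section $F=S_n$, $n\ge2$ and $d=\frac12n(n+1)$. Roots of valuation $1$ now occur at $n$ different points, so the argument of Section \ref{irred} does not apply directly. On the other hand, we can locate every collision of roots.

\subsection{Local structure}
The discriminant of $S_n$ and the multiplicity of its root at the origin are known \cite{Am,CLL}. We need a finer statement.

\begin{proposition}\label{Slocal}
\begin{enumerate}
\item[(i)] As $\alpha\to\infty$ we have $x_i\sim-\alpha$, and $|x_i-x_l|\asymp|\alpha|^{1/3}$ for $i\ne l$.
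\item[(ii)] Roots vanish only at integers $j$ with $k=n-|j|\ge1$. There they form cycles whose lengths are the positive terms of $2k-1,2k-5,2k-9,\dots$, with valuation $1/h$ on the cycle of length $h$. Over all $j$ there are $d$ such cycles, and $n$ of them have length $1$.
\item[(iii)] For all $j\in\C$ and $i\ne l$ we have $v_j(x_i-x_l)=\min(v_j(x_i),v_j(x_l))$. In particular $\sigma_j$ fixes every root that does not vanish at $j$.
\end{enumerate}
\end{proposition}

\begin{proof}
The function $s_{\delta_n}$ is weighted homogeneous and involves only the odd power sums. So
\[
\alpha^{-d/3}S_n(-\alpha+\xi\alpha^{1/3},\alpha)\longrightarrow H_{\delta_n}s_{\delta_n}(\xi,0,1,0,0,\dots).
\]
The limit is a rescaled Yablonskii--Vorob'ev polynomial \cite{KO}, which has simple roots \cite{FOU}. This proves (i).

The addition formula for Schur functions and the hook-content formula \cite[I.3, I.5]{Mac} give
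\[
S_n(x,\alpha)=H_{\delta_n}\sum_{\nu\subseteq\delta_n}\frac{f^{\delta_n/\nu}}{(d-|\nu|)!}\,\frac{(\alpha)_\nu}{H_\nu}\,x^{d-|\nu|}.
\]
Let $h_1<\dots<h_\kappa$ be the hook lengths of the boxes of content $j$ in $\delta_n$; they are the numbers listed in (ii). Among the $\nu$ with at most $\kappa-l$ boxes of content $j$ there is a unique largest one. It arises by deleting the hooks of lengths $h_1,\dots,h_l$. So the falling part of the Newton polygon of $S_n$ has the vertices $(h_1+\dots+h_l,\kappa-l)$. The cycles thus correspond to the boxes of $\delta_n$, and (ii) follows.

For (iii), let $M_k=\sum_{l,l'}\min(h_l,h_{l'})$, with $M_0=M_{-1}=0$. By (ii), the sum of $\min(v_j(x_i),v_j(x_l))$ over ordered pairs $i\ne l$ is $M_k-\kappa$. Splitting off the longest cycle gives
\[
M_k-M_{k-2}=(2k-1)+(k-1)(k-2)=k^2-k+1,
\]
and hence $M_k+M_{k-1}=\frac13(k^3+2k)$. Summing over $j$, we get
\[
\sum_j\sum_{i\ne l}\min(v_j(x_i),v_j(x_l))=\sum_{k=1}^n(M_k+M_{k-1})-d=\frac{d(d-1)}3 .
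\]
By (i) this is the degree of the discriminant, which equals $\sum_j\sum_{i\ne l}v_j(x_i-x_l)$. So every ultrametric inequality is an equality.
\end{proof}

From now on a \emph{cycle} is one of the $d$ cycles in (ii), taken together with its point $j$.

\subsection{An inequality}

\begin{lemma}\label{energy}
Attach vectors $c_1,\dots,c_d$ of a Euclidean space to the roots. Assume that $\sum c_i=0$ and that the matrix $\langle c_i,c_l\rangle$ is $G$-invariant. Let $c_Z$ be the mean of the $c_i$ over a cycle $Z$. Then
\begin{equation}\label{ineq}
\sum_{|Z|>1}|c_Z|^2+\frac23\sum_{|Z|=1}|c_Z|^2\le\frac23\sum_i|c_i|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The product of the $x_i$ over a $G$-orbit of $m$ roots is a polynomial in $\alpha$ of degree $m$. The product of the $x_i-x_l$ over an orbit of $m$ ordered pairs of distinct roots is a polynomial of degree $m/3$. Count the zeros of these polynomials, weight the counts by the inner products, and add. This gives
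\begin{gather}
\sum_j\sum_i|c_i|^2\,v_j(x_i)=\sum_i|c_i|^2,\label{diag}\\
\sum_j\sum_{i\ne l}\langle c_i,c_l\rangle\,v_j(x_i-x_l)=\frac13\sum_{i\ne l}\langle c_i,c_l\rangle=-\frac13\sum_i|c_i|^2 .\notag
\end{gather}
By Proposition \ref{Slocal}, the sum of these two identities is
\[
\sum_jE_j=\frac23\sum_i|c_i|^2,\qquad E_j=\sum_{Z,Z'\text{ at }j}\min(|Z|,|Z'|)\,\langle c_Z,c_{Z'}\rangle .
\]

Let $Z_1,\dots,Z_\kappa$ be the cycles at $j$, of lengths $h_1<\dots<h_\kappa$. Put $\Gamma_l=c_{Z_l}+\dots+c_{Z_\kappa}$ and $\Gamma_{\kappa+1}=0$. Consecutive lengths differ by $4$, so
\[
E_j=h_1|\Gamma_1|^2+4\sum_{l\ge2}|\Gamma_l|^2,\qquad h_1\in\{1,3\}.
\]
For a cycle of length greater than $1$ use $|c_{Z_l}|^2\le2|\Gamma_l|^2+2|\Gamma_{l+1}|^2$. If $h_1=1$, use $\frac23|c_{Z_1}|^2\le|\Gamma_1|^2+2|\Gamma_2|^2$. Adding these bounds gives \eqref{ineq}.
\end{proof}

\subsection{Transitivity}
Suppose that an orbit of $G$ has $\theta d$ elements, with $0<\theta<1$. Put $c_i=1-\theta$ on this orbit and $c_i=-\theta$ elsewhere. Then $c_i$ is constant on each cycle, so \eqref{diag} reads $\sum_Z|c_Z|^2=\sum_i|c_i|^2$. Now \eqref{ineq} forces $c_Z=0$ whenever $|Z|>1$. This is impossible, since there is a cycle of length $3$. Hence $S_n$ is irreducible.

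\subsection{Primitivity}
Suppose that $G$ preserves a system of $e>1$ blocks of size $b>1$. Attach to the blocks the vertices of a regular simplex inscribed in the unit sphere, and let $c_i$ be the vertex of the block of $x_i$. A cycle inside one block has $|c_Z|=1$. Let $X$ be the number of the other cycles. Then \eqref{ineq} gives $(d-n-X)+\frac23n\le\frac23d$, that is,
\begin{equation}\label{Xlower}
X\ge\frac{d-n}3>0 .
\end{equation}

Each of these $X$ cycles lies in an orbit of $t>1$ blocks under the corresponding $\sigma_j$. All $tb$ roots in such an orbit are moved, so they vanish at $j$. As $\sigma_j$ has odd order, $t$ is odd. In particular $d\ge3b$.

For an odd prime $p\le2n-1$, take $k=(p+1)/2$ in Proposition \ref{Slocal}. A power of the corresponding $\sigma_j$ is a $p$-cycle. It moves too few points to permute blocks nontrivially, so $b\ge p$. This contradicts $d\ge3b$ for $n\le5$. Thus $n\ge6$ and $b\ge11$.

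We next bound the number of nontrivial orbits of blocks. Let $\tau_\beta$ be the sum of the roots in a block $\beta$. Since $\tau_\beta\sim-b\alpha$, the product of all $\tau_\beta$ is a polynomial in $\alpha$ of degree $e$. The product over one nontrivial orbit is fixed by $\sigma_j$ and has positive valuation, hence valuation at least $1$. So there are at most $e$ such orbits, over all $j$.

Suppose that an orbit of $t>1$ blocks contains $w$ cycles. Their lengths are $tb_1,\dots,tb_w$ with $\sum b_l=b$. The $b_l$ are distinct and congruent modulo $4$, so $b\ge w(2w-1)$. Together with $b\ge11$ this gives $w\le b/5$. Therefore $X\le eb/5=d/5$, which contradicts \eqref{Xlower} for $n\ge6$.

Thus $G$ is primitive. It contains a $3$-cycle, so $G\supseteq\Alt_d$. All $\sigma_j$ have odd order, so $G=\Alt_d$.\qed

\section{Proof of Corollaries \ref{painleve} and \ref{special}}\label{cors}

\begin{proof}[Proof of Corollary \ref{painleve}]
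For $(\lambda,\mu)=(\delta_m,\delta_n)$ we have $\epsilon=0$ if $m=n$. If, say, $m>n$, then $\epsilon^2\ge m^2=|\delta_m|+|\delta_{m-1}|\ge d$. So \eqref{except} never holds, and all the irreducibility statements follow.

The two extreme diagonals of a rectangle have length $1$, and both have even content only if both sides are odd. If the sides are odd and unequal, one of $\kappa_{\pm1}$ equals the shorter side and is odd. For a square of odd side $m$, the length $\kappa_j=m-|j|$ is even for odd $|j|<m$. For $\delta_n$ with $n\ge2$ we have $\kappa_{n-1}=\kappa_{n-2}=1$. Theorem \ref{main} now gives the groups of these $\Omega_\lambda$.

Finally, we have
\[
\partial_x^lL_n^{(a)}=(-1)^lL_{n-l}^{(a+l)},\qquad L_n^{(a)}=L_n^{(a+1)}-L_{n-1}^{(a+1)}.
\]
So row operations turn $\Omega_\lambda$ into a multiple of the Jacobi--Trudi determinant with entries $L_k^{(\alpha-1)}(x)$. By the generating function of the Laguerre polynomials, this determinant is $s_\lambda$ at $p_k=\alpha-kx$. In \eqref{V} put $\gamma=1/t$, $\beta=\alpha-1/t$ and $x=1-ty$. Then $p_k=\alpha-ky+O(t)$ is a polynomial in $t$. Hence $V_\lambda$ specializes at $t=0$ to a nonzero multiple of $\Omega_\lambda(y,\alpha)$, which is separable of the same degree. The group of $V_\lambda$ therefore contains that of $\Omega_\lambda$.
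\end{proof}

\begin{proof}[Proof of Corollary \ref{special}]
We follow the usual route through Faltings' theorem, as in \cite{Mu,HW}. Let $g$ be the genus of the curve $F=0$.

For $\Omega_\lambda$, Proposition \ref{local} attaches to each box $(i,i')$ a cycle of length $i+i'-1$. The Riemann--Hurwitz formula gives
\[
2g-2\ge\sum_{(i,i')\in\lambda}(i+i'-4).
\]
The ten smallest possible summands add up to $0$, and all others are positive. So $g\ge2$ for $d\ge11$. For $S_n$, the lengths of the $d$ cycles add up to $\frac13d(2n+1)$, and there is further ramification at infinity. So $2g-2>\frac23d(n-4)$, and $g\ge2$ for $n\ge4$.

For $0<k<d$ let $Y_k$ be the cover of the $\alpha$-line whose fibres are the $k$-element sets of roots. It is defined over $\Q$, and it is geometrically irreducible because $G\supseteq\Alt_d$. Twice its genus is $\dim\operatorname{Hom}_G(W_k,H^1)$, where $W_k$ is the permutation module on $k$-sets and $H^1$ is the first cohomology of the Galois closure. As $W_1$ embeds in $W_k$, the genus of $Y_k$ is at least $g\ge2$. So $Y_k(K)$ is finite \cite{Fa}.

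If $F(x,\alpha_0)$ is separable and has a factor of degree $k$ over $K$, then $\alpha_0$ lies below a point of $Y_k(K)$. This leaves finitely many $\alpha_0$.
\end{proof}

\appendix

\section{Proof of the formulae \eqref{pi12} and \eqref{edge}}\label{apppi}

Put
\[
D=\sum_{i=1}^Nu_i-\binom N2,\qquad \Sigma=\sum_{i=1}^N\Big[\binom{u_i-N+1}2-\binom{1-i}2\Big].
\]
If $u_i=\nu_i+N-i$ for a partition $\nu$, then $D=|\nu|$ and $\Sigma=c(\nu)$. At such points the tableau formula quoted before \eqref{conj}, together with Frobenius' formula for the character of a transposition, gives
\begin{equation}\label{lowD}
D_{(1)}=D,\qquad D_{(2)}+D_{(1,1)}=D(D-1),\qquad D_{(2)}-D_{(1,1)}=2\Sigma .
\end{equation}
These points are Zariski dense, so \eqref{lowD} holds identically in $u$.

For the $u$ of Proposition \ref{expansion}, the numbers $u_i-N+1$ are $\lambda_i-i+1-r_2$ and $-\alpha-m_i$. Using $\binom{-y}2=\binom{y+1}2$, we find $D=\epsilon-r_2\alpha$ and
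\begin{align*}
\Sigma&=\big(c(\lambda)-r_2|\lambda|\big)+\big(c(\mu)+(\alpha+r_2)|\mu|\big)+\sum_{i=1}^{r_2}\Big[\binom{\alpha+i}2-\binom i2\Big]\\
&=C+|\mu|\alpha-r_2\epsilon+\tfrac12r_2\alpha(\alpha+r_2).
\end{align*}
The logarithm of the left side of \eqref{series} is $(r_2-\pi_1)x-\frac12\pi_2x^2+\cdots$. Hence $\pi_1=r_2+D/\alpha=\epsilon/\alpha$, and
\[
\pi_2=\frac{D^2}{\alpha^2}-\frac{D_{(2)}}{\alpha(\alpha+1)}-\frac{D_{(1,1)}}{\alpha(\alpha-1)}=\frac{D\alpha^2+2\Sigma\alpha-D^2}{\alpha^2(\alpha^2-1)} .
\]
On substituting $D$ and $\Sigma$, the terms with $r_2$ cancel and \eqref{pi12} results.

Now let $\epsilon=0$, so that $N\ge2$. At $\alpha=0$ we have $D=0$ and $\Sigma=C$, hence $D_{(2)}=C=-D_{(1,1)}$. The Pl\"ucker relation
\[
D_{(2,2)}=D_{(1)}D_{(2,1)}-D_{(2)}D_{(1,1)}
\]
gives $D_{(2,2)}=C^2$ there. Put $x=\sqrt\alpha\,y$ in \eqref{series} and let $\alpha\to0$. The term $\nu=(1)$ tends to $0$, because $D/\alpha=-r_2$. So does every term with $|\nu|>2\kappa_0(\nu)$. The remaining terms are $\nu=\emptyset,(2),(1,1),(2,2)$, and they add up to $1+Cy^2-\frac1{12}C^2y^4$. This is \eqref{edge}.

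\section{Proof of Lemma \ref{odd}}\label{appodd}

We use the following theorem of Duistermaat and Gr\"unbaum \cite[Theorem 3.4]{DG}, combined with the description of the resulting potentials by Adler and Moser \cite{AM}. Let $U(y)$ be rational with $U(\infty)=0$, and suppose that for every $E$ all solutions of $-\psi''+U\psi=E\psi$ are meromorphic in $\C$. Then
\begin{equation}\label{AMform}
U=-2\,\partial_y^2\log s_{\delta_k}(y+t_1,0,t_3,0,\dots,t_{2k-1})
\end{equation}
for some $k$ and some $t_1,t_3,\dots,t_{2k-1}\in\C$.

The functions $z^{a+1/2}e^{-z^2/2}L_{n_i}^{(a)}(z^2)$ are eigenfunctions of $-\partial_z^2+z^2+(a^2-\frac14)z^{-2}$, with distinct eigenvalues. Crum's transformation \cite{Cr} with these seeds produces, up to an additive constant, the potential
\[
W(z,\alpha)=z^2+\frac{\alpha^2-\frac14}{z^2}-2\,\partial_z^2\log\Omega_\lambda(z^2,\alpha).
\]
For all but finitely many $E$, every solution of $-\psi''+W\psi=E\psi$ is a quotient of Wronskians, and is therefore meromorphic in any disc that avoids $0$. By continuity in $E$, the monodromy along loops in such a disc is trivial for all $E$.

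Suppose that a root not vanishing at $j$ lies in a cycle of even length. Put $t=\alpha+j$. A square root $z_1(t)$ of this root is a Puiseux series with $z_1(0)\ne0$, and one of its exponents has even denominator. Let $q>0$ be the least such exponent, and let $z_*(t)$ be the sum of the terms of lower order. Consider all zeros of $\Omega_\lambda(z^2,\alpha)$ of the form
\[
z_i(t)=z_*(t)+y_it^q+o(t^q),\qquad y_i\in\C,
\]
and put $\vartheta(y)=\prod_i(y-y_i)$. We have $y_1\ne0$.

An odd power of the monodromy in $t$ fixes $z_*$ and multiplies $t^q$ by a root of unity of even order. So a further power multiplies $t^q$ by $-1$, and
\begin{equation}\label{parity}
\vartheta(-y)=\pm\vartheta(y).
\end{equation}

As $t\downarrow0$, the rescaled potential $t^{2q}W(z_*(t)+t^qy,\alpha)$ tends to $U=-2\partial_y^2\log\vartheta$, locally uniformly away from the $y_i$. For small $t$, any fixed loop in the $y$-plane is mapped into a small disc around $z_1(0)$. Monodromy depends continuously on the potential, so $-\partial_y^2+U$ has trivial monodromy at every energy. Its finite singular points are regular, so all solutions are meromorphic. Thus $\vartheta$ is a multiple of the Schur function in \eqref{AMform}.

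Since $y_1\ne0$, some $t_l$ is nonzero. Take the least such $l$, which is odd, and let $m=\deg\vartheta$. The coefficient of $y^{m-l}$ in $\vartheta$ is a nonzero multiple of $t_l\,\chi^{\delta_k}(l,1^{m-l})$. The staircase $\delta_k$ has rim hooks of length $l$, and they all have leg length $(l-1)/2$. So this character value is nonzero by the Murnaghan--Nakayama rule. Hence $\vartheta$ contains both $y^m$ and $y^{m-l}$, which contradicts \eqref{parity}.\qed

\end{document}
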